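\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gp}{\nabla^{\perp}}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Separating vortex pairs by the energy--Casimir method]
{Separating vortex pairs for the 2D Euler equations by the energy--Casimir method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the incompressible Euler equations
\[
\omega_t+\gp\Psi\cdot\nabla\omega=0,\qquad \Psi=(-\Delta)^{-1}\omega\quad\text{in }\R^2,
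\]
that consist of two $\ve$-concentrated vortex pairs moving apart, plus a remainder that decays as $t\to\infty$. Their existence is a theorem of D\'avila, del Pino, Musso and Parmeshwar, proved by inner--outer gluing and degree theory. We give a short proof, with weaker hypotheses and sharper bounds. We solve the Euler equations backwards in time and compare each vortex core with the equilibrium that belongs to its current position. A single energy--Casimir identity controls the difference in $L^2$, and the pointwise bounds follow along particle paths.
\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ and the stream function $\Psi$ of an ideal incompressible fluid in the plane evolve by
\begin{equation}\label{euler}
\omega_t+\gp\Psi\cdot\nabla\omega=0,\qquad
\Psi=N\omega:=\frac1{2\pi}\int_{\R^2}\log\frac1{|x-x'|}\,\omega(x',t)\,dx',
\end{equation}
where $\gp=(\partial_2,-\partial_1)$. Bounded, compactly supported data generate a unique weak solution for all positive and negative times, and this solution is $C^1$ if the data are \cite[Chapters 4 and 8]{MB}. On a bounded time interval, vorticity concentrated in small discs follows the point vortex system \cite{MP,DDMW}. Our concern is a configuration in which the size and shape of the vortices can be controlled up to $t=\infty$.

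\medskip
Fix $\gamma>3$ and put $f(s)=s_+^\gamma$. Let $\Gamma$ be the radial solution of
\[
\Delta\Gamma+f(\Gamma)=0\ \text{ in }\R^2,\qquad \{\Gamma>0\}=\{|z|<1\},
\]
and let $M=\int f(\Gamma)$ and $m=M/2\pi$. Then $\Gamma=-m\log|z|$ for $|z|\ge1$, and $\Gamma=Nf(\Gamma)$. For $q>0$ and small $\ve$ there is a travelling wave $U_{\ve,q}(x-cte_1)$ of \eqref{euler}, called a \emph{vortex pair} \cite{SVS,pair}, with
\[
U_{\ve,q}(x)=\frac1{\ve^2}\Big[\Gamma_+^\gamma\Big(\frac{x-qe_2}\ve\Big)-\Gamma_+^\gamma\Big(\frac{x+qe_2}\ve\Big)+O(\ve^2)\Big],\qquad c=\frac m{2q}+O(\ve^2).
\]
Its precise definition is recalled in Section~\ref{sec:pair}.

\medskip
Now place point vortices of circulation $M$ at $\pm(p,q)$ and of circulation $-M$ at $\pm(p,-q)$. The point $\xi=(p,q)$ moves in the quadrant $Q=\{x_1>0,\ x_2>0\}$ by
\begin{equation}\label{X}
\dot\xi=X(\xi):=\frac m{2(p^2+q^2)}\Big(\frac{p^2}q,\,-\frac{q^2}p\Big),
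\end{equation}
and $p^{-2}+q^{-2}$ is conserved. Given $q_\infty>0$, fix a solution $\xi_*=(p_*,q_*)$ with $p_*^{-2}+q_*^{-2}=q_\infty^{-2}$. As $t\to\infty$, $p_*$ grows linearly and $q_*$ decreases to $q_\infty$, so the four points split into two pairs. The following theorem desingularizes this motion.

\begin{theorem}\label{main}
Let $\gamma>3$, $q_\infty>0$ and $T_0>0$. There are constants $C$ and $C_\sigma$, $0<\sigma<1$, such that for every sufficiently small $\ve>0$ equation \eqref{euler} has a continuous weak solution on $[T_0,\infty)$ of the form
\begin{equation}\label{form}
\omega_\ve=U_{\ve,q_*+q_{re}}\big(x-(p_*+p_{re})e_1\big)-U_{\ve,q_*+q_{re}}\big(x+(p_*+p_{re})e_1\big)+\frac1{\ve^2}\phi_\ve(x,t),
\end{equation}
with the following properties for all $t\ge T_0$ and $\sigma\in(0,1)$. The functions $p_{re}$, $q_{re}$ are $C^1$ and
\begin{equation}\label{main-traj}
t^{-1}|p_{re}|+|\dot p_{re}|+t^2|q_{re}|+t^3|\dot q_{re}|\le C\ve^2 .
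\end{equation}
The function $\phi_\ve$ is odd in $x_1$ and in $x_2$. Its restriction to $Q$ is supported in the disc of radius $2\ve$ about $(p_*+p_{re},q_*+q_{re})$, and
\begin{gather}
|\phi_\ve(x,t)|\le C_\sigma\Big(\frac{\ve^2}t\Big)^{1-\sigma},\qquad
\|\phi_\ve(\cdot,t)\|_{L^2(Q)}\le\frac{C\ve^3}{t^2},\label{main-size}\\
|\phi_\ve(x,t)-\phi_\ve(x',t)|\le\frac{C_\sigma\,\ve^{1-\sigma}}{\log\log\big(\ve/|x-x'|\big)}
\qquad\text{if }0<|x-x'|<\ve/e.\label{main-mod}
\end{gather}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main result of D\'avila, del Pino, Musso and Parmeshwar \cite[Theorem 1.1]{DDMP}. They assume $\gamma>18$ and $T_0$ large. In place of \eqref{main-size} they have the bounds $C(\ve/t)^{1-\sigma}$ and $C(\ve/t)^2$, and their modulus of continuity is
\[
\frac{C\ve^{1-\sigma}}{\Lambda_0^{1-\sigma}},\qquad \Lambda_0=\log\log\frac{\ve^{(6-\sigma)/2}}{|x-x'|^{1/2}}>0 .
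\]
This modulus follows from \eqref{main-size} if $\Lambda_0\le1$. If $\Lambda_0\ge1$ it follows from \eqref{main-mod}, because $\Lambda_0\le\log\log(\ve/|x-x'|)$.
\end{remark}

To our knowledge, the only earlier proof is that of \cite{DDMP}. It first improves the sum of two pairs by successive elliptic corrections. It then solves a coupled inner--outer system for the remainder by degree theory, using separate weighted estimates in the interior and near the edge of each core. None of these steps is needed below. We work with exact solutions throughout, so only a priori estimates are required.

\medskip
Energy methods are already known to give stability for related configurations. The closest result is that of Choi, Jeong and Yao \cite{CJY}, who prove that concentrated odd--odd quadrupoles stay nearly radial in $L^1$ for all time. See also \cite{AJY} for several Lamb dipoles and \cite{CW} for vortices in a bounded domain. These results give neither a decaying remainder nor a bound on the support. Meyer \cite{Meyer} estimates the change in the energy of each vortex and deduces confinement for long finite times. Expanding configurations of three vortices are treated for all large times in \cite{Zbarsky,spiral}.

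\medskip
Several of our tools are borrowed. Solving backwards from a time $T\to\infty$ is the strategy of \cite{DDMP}, and is familiar from dispersive equations \cite{Merle,Martel}. Confining the support through the near conservation of a stream function along particle paths also comes from \cite{DDMP}. The energy--Casimir functional is Arnold's \cite{Arnold}; see \cite{GS} for radial vortices and \cite{DG} for a slowly evolving viscous dipole. Using the full convex Casimir for a compactly supported state is a known device, found for instance in \cite{GR,CZ}. Our correction to the functional is a version of the integration by parts in time that proves the adiabatic theorem \cite{Kato}.

\medskip
The next section fixes the setting and outlines the argument.

\section{Scheme of the proof}\label{sec:scheme}

We write $B_r$ for the closed disc of radius $r$ about the origin, and $B=B_2$. The inner product and norm of $L^2(B)$ are $\ip\cdot\cdot$ and $\|\cdot\|$. Other norms are also taken on $B$, or on $B\times B$ for kernels, unless a domain is shown. The space of affine functions is $\A$. Constants, including those in $O(\cdot)$ and in the two-sided bound $\asymp$, depend only on $\gamma$, $\xi_*$, $T_0$ and any subscript they carry. The parameter $\ve$ is always small in terms of $\gamma$, $\xi_*$ and $T_0$.

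\subsection{The vortex pair}\label{sec:pair}
The following result defines $U_{\ve,q}$. We use it only in Lemma~\ref{lem:pair}, which serves to express our solution in the form \eqref{form}.

\begin{theorem}[{\cite[Theorem 1.1]{pair}}]\label{thm:pair}
Let $\gamma>3$, let $q$ vary in a compact subinterval of $(0,\infty)$, and put $q'=q/\ve$. For small $\ve$ there are a speed $c=\frac m{2q}+g(q')$, with $g\in C^2$, and a function $\zeta_{q'}$, even in the first variable and odd in the second, such that
\[
\Psi_{\ve,q}(x)=\Gamma\Big(\frac{x-qe_2}\ve\Big)-\Gamma\Big(\frac{x+qe_2}\ve\Big)+\zeta_{q'}\Big(\frac x\ve\Big),\qquad U_{\ve,q}:=-\Delta\Psi_{\ve,q}
\]
satisfy, for $x_2>0$ and a fixed radius $\rho<q$,
\[
U_{\ve,q}=\ve^{-2}f\Big(\Psi_{\ve,q}-c\,(x_2-q)-m\log\frac{2q}\ve\Big)\mathbf 1_{\{|x-qe_2|\le\rho\}} .
\]
Moreover $\|\partial_{q'}^j\zeta_{q'}\|_{L^\infty(\R^2)}\le C\ve^2$ for $j=0,1,2$, $|g|\le C\ve^2$ and $|g'|\le C\ve^3$.
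\end{theorem}

\subsection{The moving frame}
Let $\omega$ be a compactly supported $C^1$ solution of \eqref{euler} that is odd in both variables and nonnegative in $Q$. The flow preserves $Q$, so the mass $\mu=\int_Q\omega$ is constant. For $x\in Q$, with $\bar x=(x_1,-x_2)$,
\[
\Psi(x)=\int_Q\Big(\frac1{2\pi}\log\frac1{|x-x'|}+h(x,x')\Big)\omega(x')\,dx',\qquad
h(x,x')=\frac1{2\pi}\log\frac{|x-\bar x'|\,|x+\bar x'|}{|x+x'|}.
\]
Set $(p_0,q_0)=\xi_*(T_0)$ and $\Sigma=[p_0,\infty)\times[q_\infty/2,2q_0]$. For $\xi=(p,q)\in\Sigma$ and $z,z'\in B$, consider the Taylor remainder
\begin{equation}\label{k}
k_\xi(z,z')=h(\xi+\ve z,\xi+\ve z')-h(\xi,\xi)-\ve\nabla_xh(\xi,\xi)\cdot(z+z').
\end{equation}
It is symmetric, and harmonic in each variable. A capital $K$ will always denote the integral operator on $B$ with the corresponding kernel $k$.

Split $h$ as
\[
h(x,x')=\frac1{2\pi}\log|x-\bar x'|+\frac1{4\pi}\log\Big(1-\frac{4x_2x_2'}{|x+x'|^2}\Big).
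\]
The contribution of the first term to $k_\xi$ does not depend on $p$, and we call it $k_q^\infty$. Near $(\xi,\xi)$ every derivative of the second term is $O(p^{-2})$, and it is $O(p^{-3})$ if it involves $x_1$ or $x_1'$. By Taylor's formula, $k_q^\infty$ and $\partial_qk^\infty_q$ are $O(\ve^2)$ in $C^2$, locally uniformly in $q>0$, and for $\xi\in\Sigma$ and $|\alpha|\le2$,
\begin{equation}\label{kbounds}
\|\partial_\xi^\alpha k_\xi\|_{C^2}\le C\ve^2,\qquad
\|\partial_\xi^\alpha\partial_pk_\xi\|_{C^2}\le\frac{C\ve^2}{p^3},\qquad
\|k_\xi-k_q^\infty\|_{C^2}\le\frac{C\ve^2}{p^2}.
\end{equation}

Define the centre of mass and the rescaled core by
\begin{equation}\label{w}
\xi(t)=\frac1\mu\int_Qx\,\omega\,dx,\qquad w(z,t)=\ve^2(\omega\mathbf 1_Q)(\xi(t)+\ve z,t).
\end{equation}
Thus $\int w=\mu$ and $\int zw=0$ at all times. Suppose that $\xi\in\Sigma$ and $\supp w\subset B_{7/4}$. In the variable $z\in B$, fluid particles move by $\ve^2\dot z=\gp H$, and
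\begin{equation}\label{weq}
\ve^2w_t+\gp H\cdot\nabla w=0,\qquad H-(N+K_\xi)w\in\A .
\end{equation}
The affine part of $H$ collects the motion of the frame and the terms subtracted in \eqref{k}. In the identity $\mu\dot\xi=\int_Q\omega\gp\Psi$ the singular kernel cancels by antisymmetry. Since $h$ is symmetric, what remains is
\[
\mu\dot\xi=\frac12\iint\nabla_\xi^\perp\big[h(\xi+\ve z,\xi+\ve z')\big]w(z)w(z')\,dz\,dz',\qquad \nabla_\xi^\perp=(\partial_q,-\partial_p).
\]
We insert \eqref{k}, and use $\int zw=0$ and $h(\xi,\xi)=\frac{\log2}{2\pi}-\frac1{4\pi}\log(p^{-2}+q^{-2})$. This gives
\begin{equation}\label{xieq}
\dot\xi=\frac\mu MX(\xi)+\frac1{2\mu}\ip w{(\nabla_\xi^\perp K_\xi)w}.
\end{equation}

\subsection{Outline of the construction}
By \eqref{kbounds}, equation \eqref{xieq} is a small perturbation of \eqref{X}, whatever the shape of the core. This settles the trajectory (Section~\ref{sec:traj}).

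For frozen $\xi$, the implicit function theorem gives a steady solution $W=f(V)$ of \eqref{weq} with the same mass and centre of mass as $w$ (Section~\ref{sec:profile}). We impose $w=W$ at a large time $T$ and solve backwards (Section~\ref{sec:finite}). The difference between the energy--Casimir functionals of $w$ and $W$ controls $\|w-W\|^2$. It changes only because the kernel does, at the rate $O(\ve^2t^{-3}\|w-W\|)$. This alone would give $\|w-W\|\le C\ve^2t^{-2}$, which is too weak to confine the support, since velocities carry a factor $\ve^{-2}$. However, the change of the kernel is harmonic, so it averages out under the fast rotation of the core. One explicit correction to the functional captures this averaging and gives $\|w-W\|\le C\ve^4t^{-2}$.

It follows that $V$ is almost constant along particle paths. As $w$ is exactly constant along them, this bounds both the support and the size of $w-f(V)$. In Section~\ref{sec:proof} we let $T\to\infty$.

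\section{Perturbed Point Vortex Trajectories}\label{sec:traj}

\begin{lemma}\label{lem:traj}
Let $\xi=(p,q):[t_1,T]\to\Sigma$ be a $C^1$ curve with
\[
\dot p=X_1(\xi)+O(\ve^2),\quad \dot q=X_2(\xi)+O(\ve^2p^{-3}),\quad p(T)\ge\ve^{-1},\quad q(T)=q_\infty+O(\ve^2).
\]
Then $q_\infty/2<q<2q_0$, and
\begin{equation}\label{speed}
\dot p\asymp1,\qquad|\dot q|\le Cp^{-3},\qquad\int_t^Tp^{-\beta}\le C_\beta\,p(t)^{1-\beta}\quad(\beta>1).
\end{equation}
If moreover $t_1=T_0$ and $p(T_0)=p_0$, then $p\asymp t$ and
\begin{equation}\label{compare}
t^{-1}|p-p_*|+|\dot p-\dot p_*|+t^3|\dot q-\dot q_*|\le C\ve^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $X_1\asymp1$ and $-X_2\asymp p^{-3}$. Hence $\dot p/X_1(\xi)$ and $\dot q/X_2(\xi)$ are $1+O(\ve^2)$, which gives \eqref{speed}. The derivative of $p^{-2}+q^{-2}$ is $O(\ve^2p^{-3})$, so integration from $T$ yields $p^{-2}+q^{-2}=q_\infty^{-2}+O(\ve^2)$. Define $\tau(t)\ge T_0$ by $p_*(\tau)=p(t)$. Then
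\[
q=q_*(\tau)+O(\ve^2),\qquad q_\infty<q_*(\tau)\le q_0,\qquad \dot\tau=\frac{\dot p}{X_1(\xi_*(\tau))}=1+O(\ve^2).
\]
In particular $q_\infty/2<q<2q_0$. If $\tau(T_0)=T_0$, then $\tau=t(1+O(\ve^2))$. Since $p_*\asymp t$, $\dot p_*\asymp1$ and $|\dot q_*|\le Ct^{-3}$, the ratios $p/p_*$ and $q/q_*$ at time $t$ are $1+O(\ve^2)$. By \eqref{X} so are the ratios $X_i(\xi)/X_i(\xi_*)$, and \eqref{compare} follows.
\end{proof}

\section{Equilibrium Profiles}\label{sec:profile}

Put $a=f'(\Gamma)$. The only spectral information we need concerns the radial vortex. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gap}
There is $\delta>0$ such that every $\vp\in L^2(B)$ orthogonal to $\A$ satisfies
\[
\ip\vp{N\vp}+\delta\|\vp\|^2\le\int_B\frac{\vp^2}{a+\delta}.
\]
\end{lemma}

Given a mass $\mu$ and a kernel $k\in C^2(B\times B)$, we look for $(V,\ell)\in C^1(B)\times\A$ with
\begin{equation}\label{profile}
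V=(N+K)W+\ell,\qquad \int W=\mu,\qquad\int zW=0,\qquad\text{where }W=f(V)\mathbf 1_B .
\end{equation}
For $(\mu,k)=(M,0)$ a solution is $(\Gamma,0)$. The linearization there is
\[
\mathcal L:C^1(B)\times\A\to C^1(B)\times\R\times\R^2,\qquad
\mathcal L(v,\ell)=\Big(v-N(av)-\ell,\ \int av,\ \int zav\Big).
\]

\begin{lemma}\label{lem:profile}
The operator $\mathcal L$ is an isomorphism. For $(\mu,k)$ in a ball about $(M,0)$, problem \eqref{profile} has exactly one solution in a fixed neighbourhood of $(\Gamma,0)$. This solution is a $C^2$ function of $(\mu,k)$ with bounded first and second derivatives, and
\begin{equation}\label{negative}
V\le-m\log\tfrac54\qquad\text{for }\tfrac32\le|z|\le2 .
\end{equation}
\end{lemma}

We denote the solution by $V[\mu,k]$, $\ell[\mu,k]$, $W[\mu,k]$. By \eqref{negative}, the functions $W[\mu,k]$ are supported in $B_{3/2}$ and bounded in $C^1(\R^2)$.

\begin{proof}
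The operator $N:C(B)\to C^1(B)$ is compact and $\dim\A=3$, so $\mathcal L$ is Fredholm of index zero. If $\mathcal L(v,\ell)=0$, then $\vp=av$ is orthogonal to $\A$ and
\[
\ip\vp{N\vp}=\int av^2\ge\int_B\frac{\vp^2}{a+\delta}.
\]
Lemma~\ref{lem:gap} gives $\vp=0$. Then $v=\ell$ is affine and vanishes on the unit disc, so $v=\ell=0$. Since $f\in C^2(\R)$, the map $V\mapsto f(V)$ is $C^2$ on $C(B)$, and the implicit function theorem applies. The bounds hold after shrinking the ball.
\end{proof}

The vortex pairs belong to this family. For $s\in[q_\infty/4,4q_0]$, let $\mu(s)$ and $\bar q(s)e_2$ be the mass and the centre of mass of $U_{\ve,s}$ in the upper half plane.

\begin{lemma}\label{lem:pair}
For $x_2>0$,
\begin{equation}\label{identify}
U_{\ve,s}(x)=\ve^{-2}\,W\big[\mu(s),k^\infty_{\bar q(s)}\big]\Big(\frac{x-\bar q(s)e_2}\ve\Big).
\end{equation}
The functions $\mu$ and $\bar q$ are $C^1$, and $|\mu-M|+|\mu'|+|\bar q-s|+|\bar q\,'-1|\le C\ve^2$.
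\end{lemma}

\begin{proof}
At $x=se_2+\ve z$, the argument of $f$ in Theorem~\ref{thm:pair} is
\[
u_s(z)=\Gamma(z)+\Big[m\log\Big|e_2+\frac{\ve z}{2s}\Big|-c\ve z_2\Big]+\zeta_{s/\ve}\Big(z+\frac s\ve e_2\Big).
\]
For $|z|\le\rho/\ve$ this is $\Gamma+O(\ve^2(1+|z|^2))$, so it is negative for $5/4\le|z|\le\rho/\ve$. On $B_4$, the bracket and its first derivatives in $z$ and $s$ are $O(\ve^2)$, and so is $\Delta(u_s-\Gamma)=f(\Gamma)-f(u_s)$. Interior estimates give $\|u_s-\Gamma\|_{C^1(B_3)}\le C\ve^2$. The gradient of the last term is therefore $O(\ve^2)$ on $B_3$, and hence $|\partial_su_s|\le C\ve$ there. From
\[
\mu=\int_Bf(u_s),\qquad\bar q=s+\frac\ve\mu\int_Bz_2f(u_s)
\]
we see that $\mu,\bar q\in C^1$, with $\mu=M+O(\ve^2)$, $\bar q=s+O(\ve^3)$ and $\bar q\,'=1+O(\ve^2)$.

The function $\Psi_{\ve,s}-NU_{\ve,s}$ is bounded, harmonic and odd in $x_2$, so it vanishes. This says that $V(z)=u_s(z+\ve^{-1}(\bar q-s)e_2)$ solves \eqref{profile} with $k=k^\infty_{\bar q}$ and an affine function $\ell$ such that
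\begin{equation}\label{ell0}
\ell(0)=\frac\mu{2\pi}\log\frac{2\bar q}\ve-m\log\frac{2s}\ve-c\,(\bar q-s).
\end{equation}
We have $\|V-\Gamma\|_{C^1}\le C\ve^2$, and then $\ell=O(\ve^2)$ by \eqref{profile}. The uniqueness in Lemma~\ref{lem:profile} gives \eqref{identify} and $\ell=\ell[\mu,k^\infty_{\bar q}]$.

Finally, differentiate \eqref{ell0} in $s$. The left side gives $O(|\mu'|+\ve^2)$, by Lemma~\ref{lem:profile}. The right side gives $\frac{\mu'}{2\pi}\log\frac{2\bar q}\ve+O(\ve^2)$. As the logarithm is large, $|\mu'|\le C\ve^2$.
\end{proof}

\section{Solutions on $[T_0,T]$}\label{sec:finite}

Fix $\mu=\mu(q_\infty)$ and a number $P>\ve^{-1}$, and put $\xi_P=(P,\bar q(q_\infty))$. Let $\omega$ be the $C^1$ solution of \eqref{euler}, odd in both variables, with
\[
\omega(x,T)=\ve^{-2}\,W[\mu,k_{\xi_P}]\Big(\frac{x-\xi_P}\ve\Big)\quad\text{in }Q .
\]
The time $T$ is arbitrary until Proposition~\ref{prop}, and no constant will depend on $P$ or $T$. With $\xi=(p,q)$ and $w$ as in \eqref{w}, write
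\[
k=k_{\xi(t)},\qquad V=V[\mu,k],\qquad W=W[\mu,k],\qquad\vp=w-W .
\]
Then $\vp(\cdot,T)=0$. The functions $w$ and $W$ have the same constant mass and centre of mass, so
\begin{equation}\label{orth}
\vp,\quad w_t\quad\text{and}\quad\dot W=f'(V)\dot V\qquad\text{are orthogonal to }\A .
\end{equation}
In Lemmas~\ref{lem:basic}--\ref{lem:sup} we work on an interval $[t_1,T]$ on which
\begin{equation}\label{boot}
\xi\in\Sigma,\qquad\supp w\subset B_{7/4},\qquad\|\vp\|_\infty\le\ve .
\end{equation}
By \eqref{xieq}, \eqref{kbounds} and Lemma~\ref{lem:pair}, the curve $\xi$ then satisfies the hypotheses of Lemma~\ref{lem:traj}. In particular \eqref{speed} holds.

\subsection{Slow variation of the profile}

\begin{lemma}\label{lem:basic}
In \eqref{weq} we may take $H=V+\psi$, where $\psi-(N+K)\vp\in\A$ and
\begin{equation}\label{psi}
\|\psi\|_{H^1}\le C\|\vp\|,\qquad\|\nabla\psi\|_\infty\le C_r\|\vp\|_{L^r}\quad(r>2).
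\end{equation}
Moreover $|\ddot\xi|\le C$, and
\begin{equation}\label{slow}
\|V-\Gamma\|_{C^1}\le C\ve^2,\qquad\|\dot k\|_{C^2}+\|\dot V\|_{C^1}+\|\ddot V\|_{C^1}\le C\ve^2p^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weq} and \eqref{profile}, after adding a constant to $H$ we have $\psi=(N+K)\vp+b\cdot z$ for some $b(t)\in\R^2$. Now $\int w\gp H=\ve^2\frac d{dt}\int zw=0$ and $\int f(V)\nabla V=0$. Therefore
\[
\mu b=-\int w\,\nabla(N+K)\vp-\int\vp\,\nabla V=O(\|\vp\|),
\]
and \eqref{psi} follows from the usual bounds for $N$.

In particular $\nabla H$ is bounded on $B$, so $|\ip{w_t}\eta|\le C\ve^{-2}\|\eta\|_{C^1}$ for $\eta\in C^1(B)$. Differentiate \eqref{xieq} in time. When the derivative falls on $w$, the factor $\ve^{-2}$ is cancelled by the factor $\ve^2$ in \eqref{kbounds}. Using also \eqref{speed}, we get $|\ddot p|\le C$ and $|\ddot q|\le Cp^{-3}$. Each term of $\dot k$ and $\ddot k$ contains a $p$-derivative of $k_\xi$, or a factor $\dot q$ or $\ddot q$. Hence $\|\dot k\|_{C^2}+\|\ddot k\|_{C^2}\le C\ve^2p^{-3}$, and Lemma~\ref{lem:profile} gives \eqref{slow}.
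\end{proof}

The next lemma says that $\dot V$ is, up to a smaller error, a derivative along the streamlines.

\begin{lemma}\label{lem:chi}
There is a function $\chi(z,t)$ such that $R:=\dot V-\gp V\cdot\nabla\chi$ and $\chi$ satisfy
\[
\|R\|_\infty\le C\ve^4p^{-3},\qquad\|\chi\|_{C^1}+\|\dot\chi\|_{C^1}\le C\ve^2p^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\bar v$ be the average of $\dot V$ over the circles $|z|=r$. By \eqref{slow}, $E:=\dot W-a\dot V$ is $O(\ve^4p^{-3})$ in $L^\infty$. Differentiating \eqref{profile} gives
\[
\dot V-N(a\dot V)-\big(K\dot W+\dot KW+\dot\ell\,\big)=NE,\qquad\int a\dot V=-\int E .
\]
The function $K\dot W+\dot KW+\dot\ell$ is harmonic, so its circular average is a constant $\lambda$. Averaging commutes with $N$ and with multiplication by $a$, and $\int za\bar v=0$. Thus $\mathcal L(\bar v,\lambda)=O(\ve^4p^{-3})$, and since $\mathcal L$ is an isomorphism, $\|\bar v\|_\infty\le C\ve^4p^{-3}$.

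In polar coordinates $\gp\Gamma\cdot\nabla=\Omega\,\partial_\theta$, where $\Omega=-\Gamma'(r)/r=\int_0^1sf(\Gamma(sz))\,ds$ is positive and $C^1$ on $B$. Set
\[
\chi(z,t)=\frac1{2\pi\Omega(z)}\int_0^{2\pi}(\theta-\pi)\,\dot V(e^{i\theta}z,t)\,d\theta .
\]
The bounds on $\chi$ follow from \eqref{slow}. An integration by parts in $\theta$ gives $\gp\Gamma\cdot\nabla\chi=\dot V-\bar v$. Hence $R=\bar v-\gp(V-\Gamma)\cdot\nabla\chi=O(\ve^4p^{-3})$.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
On $[t_1,T]$ we have $\|\vp\|\le C\ve^4p^{-2}$.
\end{lemma}

\begin{proof}
Let $F(s)=\frac\gamma{\gamma+1}s^{1+1/\gamma}$ for $s\ge0$, so that $F'(W)=V_+$. Define
\[
\mathcal F_t(w)=\int F(w)-\frac12\ip w{(N+K)w},\qquad D(t)=\mathcal F_t(w)-\mathcal F_t(W).
\]

\medskip\noindent\textbf{Step I: Lower bound for $D$.}
By \eqref{profile} and \eqref{orth},
\[
D=\int_B\big[F(w)-F(W)-V\vp\big]-\frac12\ip\vp{(N+K)\vp}.
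\]
Where $V<0$ we have $\vp=w\ge0$, so $V\vp\le F'(W)\vp$ everywhere. If $s>0$ lies between $W(z)$ and $w(z)$, then $|s-f(\Gamma(z))|\le C\ve$, and so $1/F''(s)=\gamma s^{1-1/\gamma}\le a(z)+\delta$. By Taylor's formula the integrand is at least $\vp^2/(2(a+\delta))$. Lemma~\ref{lem:gap} and \eqref{kbounds} give
\begin{equation}\label{coercive}
D\ge\Big(\frac\delta2-C\ve^2\Big)\|\vp\|^2\ge\frac\delta4\|\vp\|^2 .
\end{equation}

\medskip\noindent\textbf{Step II: The derivative of $D$.}
The integral $\int F(w)$ is conserved. By \eqref{orth} and \eqref{weq}, $\ip{w_t}{(N+K)w}=\ip{w_t}H=0$. Similarly, since $V_+\dot W=V\dot W$, we have $\ip{\dot W}{F'(W)-(N+K)W}=\ip{\dot W}\ell=0$. So only the kernel contributes:
\[
\dot D=-\frac12\ip w{\dot Kw}+\frac12\ip W{\dot KW}=-\ip\vp{\dot KW}-\frac12\ip\vp{\dot K\vp}.
\]
Now $\dot KW=\dot V-(N+K)\dot W-\dot\ell$, so \eqref{orth} gives $\ip\vp{\dot KW}=\ip\vp{\dot V}-\ip\psi{\dot W}$. With $u=\vp-f'(V)\psi$ we obtain
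\begin{equation}\label{Ddot}
\dot D=-\ip u{\dot V}-\frac12\ip\vp{\dot K\vp}.
\end{equation}

\medskip\noindent\textbf{Step III: The correction.}
Test \eqref{weq} against $\chi$ and write $w=W+\vp$. Since $\nabla W=f'(V)\nabla V$, integration by parts gives
\[
\ip W{\gp V\cdot\nabla\chi}=0,\qquad\ip W{\gp\psi\cdot\nabla\chi}=-\ip{f'(V)\psi}{\gp V\cdot\nabla\chi}.
\]
Therefore
\[
\ve^2\ip{w_t}\chi=\ip w{\gp(V+\psi)\cdot\nabla\chi}=\ip u{\dot V-R}+\ip\vp{\gp\psi\cdot\nabla\chi}.
\]
Also $\ip{\dot W}\chi=\ip{f'(V)R}\chi$, because $\int\gp W\cdot\nabla(\chi^2)=0$. When these identities are combined with \eqref{Ddot}, the term $\ip u{\dot V}$ cancels:
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\Big(D+\ve^2\ip\vp\chi\Big)
={}&-\ip uR+\ve^2\ip\vp{\dot\chi}-\ve^2\ip{f'(V)R}\chi\\
&+\ip\vp{\gp\psi\cdot\nabla\chi}-\frac12\ip\vp{\dot K\vp}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step IV: Integration.}
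Let $Y$ be the maximum of $\ve^{-4}p^2\|\vp\|$ on $[t_1,T]$. By Lemmas~\ref{lem:basic} and~\ref{lem:chi}, the right side of \eqref{identity} is bounded in absolute value by
\[
C\big(\ve^4p^{-3}\|\vp\|+\ve^8p^{-6}+\ve^2p^{-3}\|\vp\|^2\big)\le C\ve^8p^{-5}(1+Y+\ve^2Y^2).
\]
Also $\ve^2|\ip\vp\chi|\le C\ve^8p^{-5}Y$. We integrate from $T$, where $D$ and $\vp$ vanish, and use \eqref{speed} and \eqref{coercive}. The result is $Y^2\le C(1+Y+\ve^2Y^2)$, and hence $Y\le C$.
\end{proof}

\subsection{Estimates along particle paths}

\begin{lemma}\label{lem:sup}
On $[t_1,T]$ we have $\supp w\subset B_{3/2}$ and $\|\vp\|_\infty\le C_\sigma(\ve^2/p)^{1-\sigma}$ for every $\sigma\in(0,1)$.
\end{lemma}

\begin{proof}
Take $2/r=1-\sigma/2$ in \eqref{psi}. Since $|\vp|\le1$, we have $\|\vp\|_{L^r}\le\|\vp\|^{2/r}$, so $\|\nabla\psi\|_\infty\le C_\sigma(\ve^2/p)^{2-\sigma}$. While a particle path $z(t)$ lies in $B$,
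\begin{equation}\label{drift}
\Big|\frac d{dt}V(z(t),t)\Big|=\big|\dot V+\ve^{-2}\gp\psi\cdot\nabla V\big|\le C_\sigma\,\ve^{2-2\sigma}p^{\sigma-2}.
\end{equation}
With $\sigma=1/4$, \eqref{speed} shows that $V$ varies by at most $C\ve^{3/2}$ along any part of the path that stays in $B$.

Suppose that $W(z(t),t)>0$ at some time in $[t_1,T]$. By \eqref{negative}, the path then stays in $B_{3/2}$ on the whole interval. As $w$ is constant along it and $w=W$ at time $T$,
\[
\vp(z(t),t)=f\big(V(z(T),T)\big)-f\big(V(z(t),t)\big),
\]
and the bound follows by integrating \eqref{drift} over $[t,T]$. Along every other path $W$ vanishes identically, and therefore so does $w$.
\end{proof}

\begin{proposition}\label{prop}
The time $T$ can be chosen so that $T-T_0\asymp P$, $p(T_0)=p_0$, and \eqref{boot} holds on $[T_0,T]$. On this interval we have \eqref{compare} and
\begin{equation}\label{summary}
|q-\bar q(q_\infty)|\le\frac C{t^2},\qquad\supp w\subset B_{3/2},\qquad\|\vp\|\le\frac{C\ve^4}{t^2},\qquad\|\vp\|_\infty\le C_\sigma\Big(\frac{\ve^2}t\Big)^{1-\sigma}.
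\end{equation}
\end{proposition}

\begin{proof}
The conditions \eqref{boot} hold near $T$. Let $[t_1,T]$ be the largest interval on which they hold. It is bounded, because $\dot p\asymp1$ and $p\ge p_0$. At $t_1$, Lemmas~\ref{lem:traj} and~\ref{lem:sup} give
\[
q_\infty/2<q<2q_0,\qquad\supp w\subset B_{3/2},\qquad\|\vp\|_\infty\le C\ve^{3/2}<\ve .
\]
By continuity and maximality, $p(t_1)=p_0$. We translate time so that $t_1=T_0$. Then $p\asymp t$, and the claims follow from Lemmas~\ref{lem:traj}, \ref{lem:energy} and~\ref{lem:sup}.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $t\in[T_0,T]$, $0<|z-z'|<1/e$ and $\Lambda=\log\log(1/|z-z'|)$. Then
\[
|w(z,t)-w(z',t)|\le C\Lambda^{-2}.
\]
\end{lemma}

\begin{proof}
We may assume that $w(z,t)\ne0$ and, as $w$ is bounded, that $\Lambda$ exceeds a large constant. Let $z(\tau)$ and $z'(\tau)$ be the particle paths through $z$ and $z'$ at time $t$. We follow them up to the time $t_2=\min\{T,t+\ve^2\Lambda^3\}$, and put $L(\tau)=-\log|z(\tau)-z'(\tau)|$. The first path stays in $B_{3/2}$, so both lie in $B$ as long as $L\ge1$.

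Up to an affine function, $H=(NW+Kw)+N\vp$. The first part is bounded in $C^2(B)$, because $\nabla NW=N\nabla W$. The gradient of the second is log-Lipschitz with constant $C\|\vp\|_\infty$ \cite[Chapter 8]{MB}. So, as long as $L\ge1$,
\[
\dot L\ge-C\ve^{-2}\big(1+\|\vp\|_\infty L\big).
\]
By \eqref{summary} with $\sigma=1/4$,
\[
\ve^{-2}\int_t^{t_2}\|\vp\|_\infty\,d\tau\le C\ve^{-1/2}(t_2-t)^{1/4}\le C\Lambda^{3/4}.
\]
Since $L(t)=e^\Lambda$, Gr\"onwall's inequality gives $L\ge\exp(\Lambda-C\Lambda^{3/4})-C\Lambda^3\ge\Lambda$. Thus the condition $L\ge1$ persists up to $t_2$. As $w$ is transported and $W$ is Lipschitz,
\[
|w(z,t)-w(z',t)|\le Ce^{-\Lambda}+2\|\vp(\cdot,t_2)\|_\infty .
\]
The last term vanishes if $t_2=T$. Otherwise it is at most $C(\ve^2/t_2)^{3/4}\le C\Lambda^{-9/4}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix a small $\ve$ and let $P\to\infty$, so that $T\to\infty$. On compact time intervals the curves $\xi$ are bounded in $C^2$, by Lemma~\ref{lem:basic}. The cores $w$ are uniformly bounded, and they are equicontinuous in $z$ by Lemma~\ref{lem:mod}. They are then also equicontinuous in $t$, being transported with speed at most $C\ve^{-2}$. By the Arzel\`a--Ascoli theorem, along a subsequence $\xi$ converges in $C^1_{\rm loc}[T_0,\infty)$ and $w$ converges locally uniformly.

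The vorticities and their velocities then converge locally uniformly too, so the limit $\omega_\ve$ is a continuous weak solution of \eqref{euler}, odd in both variables. We keep the notation $\xi=(p,q)$, $w$, $\vp$ for the limits. They satisfy \eqref{compare}, \eqref{summary} and the bound of Lemma~\ref{lem:mod} for all $t\ge T_0$.

\medskip
Using Lemma~\ref{lem:pair}, define $s(t)$ by $\bar q(s(t))=q(t)$, and set
\[
p_{re}=p-p_*,\qquad q_{re}=s-q_* .
\]
Then $|s-q|\le C\ve^2$, $|s-q_\infty|\le Ct^{-2}$ and $\dot s=\dot q\,(1+O(\ve^2))$. By \eqref{compare}, $|\dot q_{re}|\le C\ve^2t^{-3}$. Since $q_{re}\to0$ as $t\to\infty$, integration gives $|q_{re}|\le C\ve^2t^{-2}$. The bounds on $p_{re}$ are part of \eqref{compare}, so \eqref{main-traj} is proved.

\medskip
Define $\phi_\ve$ by \eqref{form}. It is odd in both variables. By \eqref{identify}, for $x=\xi+\ve z\in Q$,
\begin{equation}\label{final}
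\phi_\ve(x,t)=w-W[\mu(s),k^\infty_q]=\vp+\Big(W[\mu(q_\infty),k_\xi]-W[\mu(s),k_q^\infty]\Big).
\end{equation}
This vanishes for $|z|>3/2$, which proves the claim about the support. By Lemmas~\ref{lem:profile} and~\ref{lem:pair} and \eqref{kbounds}, the difference of the two profiles is at most
\[
C\big(|\mu(s)-\mu(q_\infty)|+\|k_\xi-k_q^\infty\|_{C^2}\big)\le C\ve^2t^{-2}.
\]
Together with \eqref{summary} and $dx=\ve^2dz$, this gives \eqref{main-size}.

\medskip
Finally, let $0<|x-x'|<\ve/e$ and $\Lambda=\log\log(\ve/|x-x'|)$. Either $\phi_\ve$ vanishes at both points, or they lie in the same quadrant, which we may take to be $Q$. The first equality in \eqref{final}, Lemma~\ref{lem:mod} and the Lipschitz bound on the profiles give
\[
|\phi_\ve(x,t)-\phi_\ve(x',t)|\le C\Lambda^{-2}.
\]
By \eqref{main-size}, the left side is also at most $C_\sigma\ve^{2-2\sigma}$. The geometric mean of the two bounds is \eqref{main-mod}. \qed

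\appendix
\section{The Quadratic Form of the Radial Vortex}\label{app}

The following inequality is closely related to the nondegeneracy of $\Gamma$ proved by Dancer and Yan \cite{DY}. We derive it from the classical Picone identity.

\begin{lemma}\label{lem:poincare}
Let $\vp\in L^2(B)$ have integral zero, and let $\psi=N\vp$. There is a constant $\lambda$ such that
\[
\int_{\R^2}a(\psi-\lambda)^2\le\int_{\R^2}|\nabla\psi|^2=\ip\vp\psi,
\]
and the inequality is strict unless $\psi-\lambda=b\cdot\nabla\Gamma$ for some $b\in\R^2$.
\end{lemma}

\begin{proof}
We have $\psi\in H^2_{\rm loc}$, with $\psi=O(r^{-1})$ and $\nabla\psi=O(r^{-2})$ at infinity. This gives the identity on the right. Write $\psi=\sum_n\psi_n(r)e^{in\theta}$. Each $\psi_n$ is $C^1$ on $(0,\infty)$, is continuous at $0$, and tends to zero at infinity. If $Z''+Z'/r+(a-j^2/r^2)Z=0$, then wherever $Z\neq0$,
\begin{equation}\label{picone}
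r\Big(|u'|^2+\Big(\frac{j^2}{r^2}-a\Big)|u|^2\Big)=rZ^2\Big|\Big(\frac uZ\Big)'\Big|^2+\Big(\frac{rZ'}Z|u|^2\Big)' .
\end{equation}
We show that each Fourier mode contributes a nonnegative amount to $\int|\nabla\psi|^2-\int a(\psi-\lambda)^2$.

For $n\ne0$, take $j=1$, $Z=-\Gamma'>0$ and $u=\psi_n$. The ratio $rZ'/Z$ is bounded and $u$ vanishes at $0$ and at infinity, so there are no boundary terms. The contribution is $2\pi$ times
\[
\int_0^\infty\Big(rZ^2\Big|\Big(\frac uZ\Big)'\Big|^2+\frac{n^2-1}r|u|^2\Big)dr .
\]
It vanishes only if $u=0$, or if $|n|=1$ and $u$ is a multiple of $\Gamma'$.

For $n=0$, take $j=0$ and the solution $Z=r\Gamma'+\frac2{\gamma-1}\Gamma$ generated by scaling. We have $Z(0)>0$, $Z'=-rf(\Gamma)+\frac2{\gamma-1}\Gamma'<0$ for $r>0$, and $Z\to-\infty$. So $Z$ has exactly one zero $r_0$, and it is simple. Choose $\lambda=\psi_0(r_0)$ and $u=\psi_0-\lambda$, and integrate \eqref{picone} over $(0,r_0)$ and $(r_0,\infty)$. The boundary terms vanish, since $u^2/Z\to0$ at $r_0$, while $u$ is bounded and $rZ'/Z\to0$ at $0$ and at infinity. The contribution is therefore nonnegative, and it vanishes only if $u/Z$ is constant on each of the two intervals. The outer constant is then zero because $u$ is bounded, and the inner one is zero because $u$ is $C^1$ at $r_0$.
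\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
If the lemma fails, there are $\vp_n\perp\A$ with $\|\vp_n\|=1$ and
\[
\frac1{1+\max a}\le\int_B\frac{\vp_n^2}{a+1/n}<\ip{\vp_n}{N\vp_n}+\frac1n .
\]
Let $\vp\perp\A$ be the weak limit of a subsequence, and let $\psi=N\vp$. As $N$ is compact on $L^2(B)$, the right side tends to $\ip\vp\psi$, so $\vp\ne0$. By weak lower semicontinuity, $\int_B\vp^2/(a+\delta)\le\ip\vp\psi$ for every $\delta>0$. Letting $\delta\to0$, we find that $\vp=av$ with $\int av^2\le\ip\vp\psi$. With $\lambda$ from Lemma~\ref{lem:poincare},
\[
0\le\int a\big(v-(\psi-\lambda)\big)^2=\int av^2-2\ip\vp\psi+\int a(\psi-\lambda)^2\le0 .
\]
Hence $\vp=a(\psi-\lambda)$, and equality holds in Lemma~\ref{lem:poincare}. So $\vp=b\cdot\nabla f(\Gamma)$ for some $b\in\R^2$. But then $0=\int z\vp=-Mb$, which contradicts $\vp\ne0$.
\end{proof}

\end{document}
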